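\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cO{{\mathcal O}}
\newcommand\cF{{\mathcal F}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\an{{\mathrm{an}}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Lev{\operatorname{Lev}}

\title[Anti-affine varieties and meromorphic functions]{Anti-affine varieties, pseudoconcavity and algebraicity of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complex algebraic varieties on which every meromorphic function is rational. They are exactly those on which every torsion-free coherent sheaf has a finite-dimensional space of regular sections. The main step is to show that the complement of a divisor of numerical dimension zero in a projective manifold is pseudoconcave after a modification. As an application we classify the principal bundles with this property whose structural group is reductive or commutative.
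\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complex algebraic variety. It is called \emph{anti-affine} if $\cO_X(X)=\CC$. The anti-affine algebraic groups, or quasi-abelian varieties, were classified in \cite{SS09} and \cite{Br09}. One theme of \cite{SS09} is that anti-affine varieties share some of the rigidity of complete ones. As that paper points out, the analogy breaks down in analytic geometry: the universal vector extension of an abelian variety is anti-affine and Stein at the same time.

This raises the question of which algebraic condition does force the analytic function theory of $X$ to be algebraic. We answer it for all varieties. Following \cite{KLOS23}, where the notion is introduced for normal varieties, we call $X$ \emph{divisorially proper} if $H^0(X,\cF)$ is finite-dimensional for every torsion-free coherent sheaf $\cF$. If $X$ is quasi-projective, it is enough to consider line bundles. Our main result is the following (Theorem \ref{main}).

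\begin{theorem}\label{intro1}{\bf (Algebraicity of meromorphic functions)}
For a complex variety $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is divisorially proper.
\item $X$ has a resolution of singularities that is pseudoconcave.
\item Every meromorphic function on $X^\an$ is rational.
\item $H^0(X^\an,\cF^\an)=H^0(X,\cF)$ for every torsion-free coherent sheaf $\cF$.
\end{enumerate}
\end{theorem}

Thus the discrepancy between regular and holomorphic functions disappears once finiteness is required of all line bundles and not only of the trivial one.

For complete varieties, (3) and (4) are theorems of Chow and Serre \cite{Se56}. That (2) implies (3) follows from a theorem of Andreotti \cite{An63}, and the implications $(3)\Rightarrow(4)\Rightarrow(1)$ are elementary. The new implication is $(1)\Rightarrow(2)$.

To compare it with earlier work, write $X=Y\setminus D$, with $Y$ smooth and projective and $D$ a reduced divisor. Condition (1) says that $D$ has numerical dimension zero in the sense of Nakayama \cite{Na04}, that is, $D$ is exceptional in the sense of Boucksom \cite{Bo04}. If $Y$ is a surface, then $D$ is negative definite, and (2) follows from Grauert's contraction theorem \cite{Gr62}. If $D$ is smooth and connected and its normal bundle is not pseudo-effective, then (2) follows from a theorem of Yang \cite{Ya19}, which we shall use. Related comparison theorems, and restrictions on the boundary of a Stein variety, are found in \cite[Ch.~VI]{Ha70}, \cite{Ne88} and \cite{HP24}. In higher dimension there is no general contraction theorem for exceptional divisors, and to our knowledge the general case is new.

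The proof also gives a local statement (Theorem \ref{removable}).

\begin{theorem}\label{intro2}{\bf (Removability)}
Let $D$ be a reduced divisor of numerical dimension zero on a smooth projective variety, and $U$ an analytic neighborhood of $D$. Then every plurisubharmonic function on $U\setminus D$ is bounded above near $D$. Every holomorphic section over $U\setminus D$ of a holomorphic vector bundle on $U$ has at most a pole along $D$.
\end{theorem}

The hypothesis is necessary for the last assertion, by Theorem \ref{intro1}.

The key point is a substitute for negative definiteness (Theorem \ref{boundary}). After a modification, the boundary is the support of an effective divisor $N$ whose restriction to \emph{each} component fails to be pseudo-effective. The modification is a sufficiently good Fujita approximation, and $N$ is found by a topological degree argument. Yang's theorem then provides a metric on each component. These metrics need not agree along the intersections, and we combine them by means of concave correction terms.

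It follows that every holomorphic map from a divisorially proper variety to another variety is algebraic. In particular its algebraic structure is unique and its holomorphic automorphisms are algebraic. It also follows that, if $X^\an$ has a non-constant holomorphic function, then some torsion-free coherent sheaf on $X$ has infinitely many independent \emph{regular} sections. In the last section we obtain the counterpart of the classification of anti-affine principal bundles in \cite{SS09} (Theorems \ref{reductive} and \ref{commutative}).

We do not treat higher cohomology. Nor do we characterize the varieties with $\cO(X^\an)=\CC$: divisorial properness is sufficient for this, but it is not necessary.

\bigskip
\noindent{\bf Notation and conventions.}
A \emph{variety} is an integral separated scheme of finite type over $\CC$, and $X^\an$ is its associated analytic space. A \emph{modification} is a proper birational morphism, and a \emph{resolution} is a modification with smooth source.

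An $\RR$-divisor on a smooth projective variety is \emph{pseudo-effective} if its numerical class is a limit of effective classes. On a curve this means that its degree is non-negative. For an effective divisor $D$ on a smooth projective variety $Y$, \emph{numerical dimension zero} means that $h^0(Y,L(mD))$ is bounded in $m\geq 0$ for each line bundle $L$. The volume of a divisor $Q$ is denoted by $\vol(Q)$.

Real $(1,1)$-forms are regarded as Hermitian forms on the holomorphic tangent bundle. The Levi form $\sqrt{-1}\,\partial\bar\partial u$ of a function $u$ is denoted by $\Lev u$. We write $X(G)$ for the character group of an algebraic group $G$.

\section{Divisorially proper varieties. Basic properties}

In this section we reduce to complements of divisors and draw a numerical consequence of divisorial properness. Notice that a divisorially proper variety is anti-affine, because $\cO_X(X)$ is then a finite-dimensional domain over $\CC$.

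\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\pi\colon X'\to X$ is a modification, then $X'$ is divisorially proper if and only if $X$ is.
\item If $L$ is an ample line bundle on $X$, then every torsion-free coherent sheaf embeds in $(L^{m})^{\oplus k}$ for some $m,k>0$.
\item If $Y$ is smooth and projective and $D$ is a reduced divisor, then $Y\setminus D$ is divisorially proper if and only if $D$ has numerical dimension zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direct image of a torsion-free coherent sheaf is torsion-free and coherent. Conversely, a torsion-free coherent sheaf $\cF$ on $X$ embeds in $\pi_*(\pi^*\cF/\text{torsion})$.

(2) Choose a surjection $\cO_X^{\oplus k}\to\cF^\vee\otimes L^m$ and dualize.

(3) For a line bundle $L$ on $Y$, the space $H^0(Y\setminus D,L)$ is the increasing union of the $H^0(Y,L(mD))$. Now apply (2).
\end{proof}

By Chow's lemma and Hironaka's theorem, every variety has a resolution of the form $Y\setminus D$ as in (3).

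We shall use two known results on a smooth projective variety $Y$ of dimension $n$. For a big $\QQ$-divisor $Q$ and a prime divisor $E$, let $\sigma_E(Q)$ be the infimum of the multiplicities along $E$ of the effective $\QQ$-divisors that are $\QQ$-linearly equivalent to $Q$. For a pseudo-effective divisor $D$ one puts
$$\sigma_E(D)=\lim_{m\to\infty}\sigma_E(D+H/m),\qquad N_\sigma(D)=\sum_E\sigma_E(D)E,$$
where $H$ is any ample divisor.

\begin{theorem}[{\cite[V.1.11, V.1.12]{Na04}}]\label{nakayama}
If $D$ has numerical dimension zero, then it is numerically equivalent to $N_\sigma(D)$.
\end{theorem}

A \emph{Fujita approximation} of a big divisor $Q$ is a projective modification $\pi\colon Y'\to Y$ together with a numerical equivalence $\pi^*Q\equiv A+F$, where $A$ is an ample $\QQ$-divisor and $F$ is an effective one.

\begin{theorem}[{\cite[11.4.4, 11.4.21]{La04}, \cite{BDPP13}}]\label{fujita}
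A big divisor $Q$ has Fujita approximations with $A^n$ arbitrarily close to $\vol(Q)$. There is a constant $C$, depending only on $Y$ and $Q$, such that every Fujita approximation satisfies
$$(A^{n-1}\cdot F)^2\leq C\,(\vol(Q)-A^n).$$
\end{theorem}

\begin{proposition}\label{approx}
Let $D$ be a reduced divisor of numerical dimension zero on $Y$. There exist an ample divisor $H$ on $Y$ and a number $v>0$ with the following property. For every $\eta>0$ there are a modification $\pi\colon Y'\to Y$, with $Y'$ smooth and projective and $\pi^{-1}(D)$ a simple normal crossing divisor, and a nef $\QQ$-divisor $A$ on $Y'$, such that
$$\pi^*H-A\ \text{ is pseudo-effective},\qquad A^n\geq v,\qquad A^{n-1}\cdot\pi^*D<\eta .$$
\end{proposition}

\begin{proof}
Since $D$ is effective, $N_\sigma(D)\leq D$. By Theorem \ref{nakayama} the two divisors are equal. Fix an ample divisor $H_0$. For some $m\geq2$ one has $\sigma_E(D+H_0/m)>1/2$ for every component $E$ of $D$. The big divisor $Q=mD+H_0$ then satisfies $\sigma_E(Q)>1$ for all these $E$. Hence every section of $kQ$ vanishes on $kD$, and
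$$\vol(Q-D)=\vol(Q).$$
Put $v=\vol(Q)/2$, and choose an ample $H$ with $H-Q$ ample.

If $\pi^*(Q-D)\equiv A+F$ is a Fujita approximation of $Q-D$, then $\pi^*Q\equiv A+(F+\pi^*D)$ is one of $Q$. So $\pi^*H-A$ is pseudo-effective, and Theorem \ref{fujita} gives
$$(A^{n-1}\cdot\pi^*D)^2\leq C\,(\vol(Q-D)-A^n).$$
We take $A^n$ close enough to $\vol(Q-D)$. Finally we pull back to a log resolution, which keeps $A$ nef and does not change the intersection numbers.
\end{proof}

\section{Structure of the boundary}

Throughout this section $n\geq2$. We use the Hodge index theorem in the following form. If $B_1,\dots,B_{n-2}$ are nef classes on a smooth projective variety of dimension $n$, then the bilinear form
$$q(x,y)=x\cdot y\cdot B_1\cdots B_{n-2}$$
on real divisor classes has at most one positive eigenvalue. So, if $q(a,a)>0$, then $q$ is negative semidefinite on $a^\perp$, and any $x\in a^\perp$ with $q(x,x)=0$ lies in the kernel of $q$.

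\begin{definition}
An effective $\RR$-divisor $N$ with simple normal crossing support, on a smooth projective variety, is \emph{weakly nef} if $N|_E$ is pseudo-effective for every component $E$ of $N$.
\end{definition}

If $N$ is weakly nef and $q$ is as above, then $q(N,E)\geq0$ for each component $E$ of $N$. In particular $q(N,N)\geq0$. The next two lemmas extend to weakly nef divisors two familiar properties of nef ones: the negativity lemma and the reverse Khovanskii--Teissier inequality (for the latter see \cite{LX17}).

\begin{lemma}\label{negativity}
Let $\pi\colon Y'\to Y$ be a modification of smooth projective varieties and $N$ a weakly nef divisor on $Y'$. Then $N\leq\pi^*\pi_*N$.
\end{lemma}

\begin{proof}
Write $N-\pi^*\pi_*N=G_+-G_-$, where $G_+$ and $G_-$ are effective, exceptional, and have no common component. The components of $G_+$ are components of $N$. Suppose that $G_+\neq0$, and let $d\leq n-2$ be the dimension of its image. Let $H$ be the pull-back of an ample divisor on $Y$, let $B$ be ample on $Y'$, and put
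$$q(x,y)=x\cdot y\cdot H^d\cdot B^{n-2-d}.$$
By the choice of $d$, the class $G_+$ is $q$-orthogonal to every class coming from $Y$, while $q(G_+,B)>0$. Since $q(H,H)>0$, the Hodge index theorem gives $q(G_+,G_+)<0$. Therefore
$$q(N,G_+)=q(G_+,G_+)-q(G_-,G_+)<0,$$
which contradicts that $N$ is weakly nef.
\end{proof}

\begin{lemma}\label{reverse}
Let $N$ be weakly nef, and let $A,H$ be nef classes such that $A^n>0$ and $H-A$ is pseudo-effective. Then
$$N\cdot H^{n-1}\leq 2^{n-1}\,\frac{H^n}{A^n}\,(N\cdot A^{n-1}).$$
\end{lemma}

\begin{proof}
Put $a_k=N\cdot A^k\cdot H^{n-1-k}\geq0$ and $b_k=A^k\cdot H^{n-k}$. Since $H-A$ is pseudo-effective, $b_0\geq b_1\geq\dots\geq b_n>0$.

Fix $0\leq k\leq n-2$ and let $q(x,y)=x\cdot y\cdot A^k\cdot H^{n-2-k}$, so that $q(A,A)=b_{k+2}>0$. Denote by $x'$ the projection of $x$ to $A^\perp$. If $q(x,x)\geq0$, then
$$0\leq-q(x',x')\leq q(x,A)^2/q(A,A).$$
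This applies to $x=N$ and to $x=H$. By the Cauchy--Schwarz inequality on $A^\perp$,
$$q(N,H)=\frac{q(N,A)\,q(H,A)}{q(A,A)}+q(N',H')\leq 2\,\frac{q(N,A)\,q(H,A)}{q(A,A)}.$$
That is, $a_k\leq2a_{k+1}b_{k+1}/b_{k+2}$. Chaining these inequalities, one gets $a_0\leq2^{n-1}(b_1/b_n)\,a_{n-1}$.
\end{proof}

\begin{theorem}\label{boundary}{\bf (Structure of the boundary)}
Let $D\neq0$ be a reduced divisor of numerical dimension zero on a smooth projective variety $Y$. There exist a modification $\pi\colon Y'\to Y$, with $Y'$ smooth and projective and $\pi^{-1}(D)=E_1\cup\dots\cup E_r$ a simple normal crossing divisor, and positive integers $n_1,\dots,n_r$, such that the divisor $N=\sum n_iE_i$ satisfies
$$N|_{E_i}\ \text{ is not pseudo-effective, for every } i .$$
\end{theorem}

\begin{proof}
Take $H$ and $v$ as in Proposition \ref{approx}, and let $\pi$ and $A$ correspond to $\eta=v/(2^{n-1}H^n)$.

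(a) \emph{No non-zero weakly nef divisor is supported in $\pi^{-1}(D)$.} Let $N$ be one. By Lemma \ref{negativity}, $\pi_*N\neq0$. Rescale $N$ so that the largest coefficient of $\pi_*N$ is $1$. Then $N\cdot(\pi^*H)^{n-1}\geq1$, and the same lemma gives $N\leq\pi^*D$. By Lemma \ref{reverse},
$$1\leq 2^{n-1}\,\frac{H^n}{v}\,(\pi^*D\cdot A^{n-1})<1,$$
a contradiction.

(b) Let $\Sigma$ be the simplex of effective $\RR$-divisors $\sum t_iE_i$ with $\sum t_i=1$. Let $C_i\subset\Sigma$ be the closed subset of those whose restriction to $E_i$ is pseudo-effective. It contains the facet $\{t_i=0\}$. Choose continuous functions $d_i\colon\Sigma\to[0,1]$ with zero set $C_i$. By (a) the $C_i$ have no common point, so the formula
$$\delta(N)=\frac{\sum_i d_i(N)E_i}{\sum_i d_i(N)}$$
defines a continuous map $\delta\colon\Sigma\to\Sigma$.

This map sends each face into itself. The linear homotopy to the identity shows that it has degree one as a map of the pair $(\Sigma,\partial\Sigma)$. Hence it is surjective. A preimage of the barycenter lies in none of the $C_i$, and in particular all its coefficients are positive. Since the complement of $\bigcup C_i$ is open, it contains a rational point. A multiple of that point is the desired divisor.
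\end{proof}

\section{Pseudoconcavity and algebraicity}

\subsection{A concave exhaustion function}

We need the following partial converse to the Andreotti--Grauert theorem.

\begin{theorem}[\cite{Ya19}]\label{yang}
Let $M$ be a line bundle on a smooth projective variety. If $M$ is not pseudo-effective, then it has a smooth Hermitian metric whose curvature has a negative eigenvalue at every point.
\end{theorem}

\begin{proposition}\label{exhaustion}
Let $Y$ be a smooth projective variety with a K\"ahler form $\omega$, let $D=E_1+\dots+E_r\neq0$ be a simple normal crossing divisor, and put $X=Y\setminus D$. Assume that there is a divisor $N=\sum n_iE_i$, with all $n_i>0$, such that no restriction $N|_{E_i}$ is pseudo-effective. Then there exist smooth functions $\rho_1,\dots,\rho_r$ on $X$ and constants $c,R_0>0$ such that $\rho=\min_i\rho_i$ has the following properties.
\begin{enumerate}
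\item $\rho$ tends to $+\infty$ at $D$, and $\rho=O(-\log\operatorname{dist}(\cdot,D))$ near $D$.
\item If $\rho_i(x)=\rho(x)\geq R_0$, then $\partial\rho_i(x)\neq0$, and there is a tangent vector $v\neq0$ at $x$ with
$$\partial\rho_i(v)=0,\qquad \Lev\rho_i(v)\leq-c\,\omega(v).$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $s_i$ be the canonical section of $\cO_Y(E_i)$. Choose Hermitian metrics such that $g_i=-\log|s_i|^2\geq1$. On $X$, the form $\Lev g_i$ is the curvature $\theta_i$ of $\cO_Y(E_i)$, which is smooth on $Y$. Apply Theorem \ref{yang} to $N|_{E_i}$, and extend the change of metric smoothly to $Y$. We obtain smooth functions $u_i$ on $Y$ such that
$$\Theta_i=\sum_j n_j\theta_j+\Lev u_i$$
has a negative eigenvalue on $T_xE_i$ for every $x\in E_i$. For a number $0<\varepsilon\leq1$, to be fixed below, put
$$\rho_i=\sum_j n_jg_j+u_i+\varepsilon\sum_{j\neq i}\sqrt{g_j}.$$
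Property (1) is clear. Since $\Lev\sqrt{g_j}=\frac12g_j^{-1/2}\theta_j-\frac14g_j^{-3/2}|\partial g_j|^2$, there is a constant $C_1>0$, independent of $\varepsilon$, such that
\begin{equation}\label{levi}
\Lev\rho_i\leq\Theta_i+C_1\varepsilon\,\omega-\frac\varepsilon4\sum_{j\neq i}g_j^{-3/2}\,|\partial g_j|^2 .
\end{equation}

\emph{Choice of the constants.} Cover each $E_i$ by finitely many small, relatively compact coordinate charts with the following two properties. First, $E_i=\{z=0\}$ for a coordinate $z$, and the other components that meet the closure of the chart are given by other coordinates. Secondly, there is a smooth $(1,0)$-vector field $v_0$ on the chart with
$$dz(v_0)=0,\qquad\omega(v_0)=1,\qquad\Theta_i(v_0)\leq-c_0 .$$
Here $c_0>0$ is the same for all $i$ and all charts. Fix $\varepsilon$ with $C_1\varepsilon\leq c_0/4$, and put $c=c_0/4$. From now on $C$ denotes various constants that do not depend on the point.

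\emph{Proof of} (2). Suppose that $\rho_i(x)=\rho(x)$. The inequality $\rho_i\leq\rho_j$ reads
$$\sqrt{g_j}\leq\sqrt{g_i}+(u_j-u_i)/\varepsilon .$$
Hence $g_i(x)$ is large when $\rho(x)$ is large. For $R_0$ large enough, $x$ therefore lies in one of the charts along $E_i$, and at $x$ one has
\begin{equation}\label{sizes}
g_j\leq2g_i\ \text{ for all } j,\qquad|z|^2\leq Ce^{-g_i}.
\end{equation}

Put $w=z\,\partial/\partial z$ and $\tau=\max_{j\neq i}|\partial g_j(v_0)|$, with $\tau=0$ if $r=1$. In our coordinates
$$\partial g_i(w)=-1+O(|z|),\qquad\partial g_i(v_0)=O(1),\qquad\partial g_j(w)=O(|z|)\quad(j\neq i).$$
So $\partial\rho_i(w)=-n_i+O(|z|)\neq0$ and $|\partial\rho_i(v_0)|\leq C(1+\tau)$. There is then a number $a$, with $|a|\leq C(1+\tau)$, such that the non-zero vector $v=v_0+aw$ satisfies $\partial\rho_i(v)=0$.

The bounded Hermitian form $\Theta'=\Theta_i+(C_1\varepsilon+c)\,\omega$ satisfies $\Theta'(v_0)\leq-c_0/2$, and $aw$ has length at most $C|z|(1+\tau)$. Absorbing the cross term, we get
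\begin{equation}\label{error}
\Theta'(v)\leq-\frac{c_0}4+C|z|^2(1+\tau^2).
\end{equation}
If $\tau\leq1$, the right-hand side is negative for large $R_0$, and \eqref{levi} gives the claim.

If $\tau>1$, choose $j\neq i$ with $|\partial g_j(v_0)|=\tau$. For large $R_0$,
$$|\partial g_j(v)|\geq\tau-C|z|(1+\tau)\geq\tau/2 .$$
Now \eqref{levi}, \eqref{sizes} and \eqref{error} give
$$\Lev\rho_i(v)+c\,\omega(v)\leq\Bigl(Ce^{-g_i}-\frac\varepsilon{16}(2g_i)^{-3/2}\Bigr)\tau^2 ,$$
which is negative when $g_i$ is large.
\end{proof}

\subsection{Removability}

\begin{lemma}\label{maximum}
In the situation of Proposition \ref{exhaustion}, let $R_1\geq R_0$ and $\lambda\geq0$. Let $\varphi$ be a $\lambda\omega$-plurisubharmonic function (so $\Lev\varphi\geq-\lambda\omega$) on a neighborhood of $\{\rho\geq R_1\}$ in $X$. Then, on $\{\rho\geq R_1\}$,
$$\varphi\leq\frac\lambda c\,(\rho-R_1)+\max_{\rho=R_1}\varphi .$$
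\end{lemma}

\begin{proof}
Fix $m>\lambda/c$ and $R>R_1$. The function $\varphi$ is bounded above on each compact set $\{R_1\leq\rho\leq t\}$. So there is a smooth function $\chi$ on $\RR$, with $\chi(t)=m(t-R_1)$ for $t\leq R$ and $\chi'\geq m$ everywhere, which grows so fast that $\varphi-\chi(\rho)$ tends to $-\infty$ at $D$. This function attains its maximum over $\{\rho\geq R_1\}$ at a point $x$, and we may assume that the maximum is finite.

Suppose that $\rho(x)>R_1$. Choose $i$ with $\rho_i(x)=\rho(x)$, and $v$ as in Proposition \ref{exhaustion}. Since $\rho_i\geq\rho$, the function $\varphi-\chi(\rho_i)$ has a local maximum at $x$. Since $\partial\rho_i(v)=0$,
$$\Lev(\chi\circ\rho_i)(v)=\chi'(\rho_i(x))\Lev\rho_i(v)\leq-mc\,\omega(v)<-\lambda\,\omega(v).$$
Hence $\varphi-\chi(\rho_i)$ is strictly subharmonic on a small disc through $x$ tangent to $v$. This contradicts the maximum principle.

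Therefore $\rho(x)=R_1$, and $\varphi\leq m(\rho-R_1)+\max_{\rho=R_1}\varphi$ on $\{R_1\leq\rho\leq R\}$. It remains to let $R\to\infty$ and $m\to\lambda/c$.
\end{proof}

\begin{theorem}\label{removable}{\bf (Removability)}
Let $D$ be a reduced divisor of numerical dimension zero on a smooth projective variety $Y$, and $U$ an analytic neighborhood of $D$.
\begin{enumerate}
\item Every plurisubharmonic function on $U\setminus D$ is bounded above near $D$.
\item Every holomorphic section $f$ over $U\setminus D$ of a holomorphic vector bundle on $U$ has at most a pole along $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $D\neq0$, and then $\dim Y\geq2$. Pull back to the modification of Theorem \ref{boundary}. For large $R_1$ the set $\{\rho\geq R_1\}$ lies over a relatively compact subset of $U$. So (1) is the case $\lambda=0$ of Lemma \ref{maximum}.

For (2), choose a smooth Hermitian metric on the bundle. Its curvature is bounded near $D$, so $\log|f|^2$ is $\lambda\omega$-plurisubharmonic there for some $\lambda$. By Lemma \ref{maximum} it is at most $O(\rho)$. If $s_D$ is the canonical section of $\cO_Y(D)$, it follows that $s_D^k f$ is bounded near $D$ for some $k$. Hence it extends holomorphically.
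\end{proof}

\subsection{Meromorphic functions}

A connected complex manifold $M$ is \emph{pseudoconcave} if it has a non-empty relatively compact open subset $\Omega$ with the following property: each $x\in\partial\Omega$ has arbitrarily small neighborhoods $V$ such that $x$ is an interior point of the hull of $V\cap\Omega$ with respect to $\cO(V)$. Compact manifolds are pseudoconcave.

\begin{theorem}[\cite{An63}]\label{andreotti}
On a pseudoconcave manifold of dimension $n$, any $n+1$ meromorphic functions are algebraically dependent.
\end{theorem}

\begin{theorem}\label{main}{\bf (Algebraicity of meromorphic functions)}
For a variety $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is divisorially proper.
\item $X$ has a pseudoconcave resolution.
\item Every meromorphic function on $X^\an$ is rational.
\item $H^0(X^\an,\cF^\an)=H^0(X,\cF)$ for every torsion-free coherent sheaf $\cF$.
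\end{enumerate}
\end{theorem}

\begin{proof}
Recall that a modification changes neither the rational nor the meromorphic functions.

$(1)\Rightarrow(2)$. We may assume that $X$ is not complete. By Lemma \ref{basic} and Theorem \ref{boundary}, we may replace $X$ by a resolution to which Proposition \ref{exhaustion} applies. Let $\Omega=\{\rho<R\}$, with $R>R_0$ so large that $\Omega\neq\emptyset$.

Let $x\in\partial\Omega$, and let $V$ be a coordinate neighborhood centered at $x$. Choose $i$ with $\rho_i(x)=R$, and $v$ as in Proposition \ref{exhaustion}. Since $\partial\rho_i(x)\neq0$, one can choose a vector $v'$ that cancels the harmonic quadratic term in Taylor's formula, so that
$$\rho_i(\zeta v+\zeta^2v')=R+\Lev\rho_i(v)\,|\zeta|^2+O(|\zeta|^3).$$
Thus $x$ is the center of an analytic disc in $V$ whose boundary lies in $\Omega$. Translating the disc, the same holds for all points near $x$. By the maximum principle these points belong to the hull of $V\cap\Omega$.

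$(2)\Rightarrow(3)$. We may assume that $X$ is pseudoconcave and open in a smooth complete variety $Y$. By Theorem \ref{andreotti}, a meromorphic function $f$ on $X^\an$ is algebraic over $\CC(Y)$. Locally on $Y$ there is then a non-zero regular function $a$ such that $af$ satisfies a monic equation with regular coefficients. So $af$ is locally bounded and extends holomorphically. Hence $f$ is meromorphic on $Y$, and therefore rational.

$(3)\Rightarrow(4)$. Let $\pi\colon X'\to X$ be a quasi-projective resolution. By Lemma \ref{basic} and its proof, $\cF$ embeds in $\mathcal G=\pi_*(L^{\oplus k})$ for some line bundle $L$ on $X'$. A holomorphic section of $L$, divided by a rational one, is a meromorphic function. So the section is rational, and being holomorphic it is regular. Thus a holomorphic section of $\cF$ is a regular section of $\mathcal G$. Its image in $\mathcal G/\cF$ vanishes after analytification, hence vanishes.

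$(4)\Rightarrow(1)$. The space $H^0(X^\an,\cF^\an)$ is a Fr\'echet space, and $H^0(X,\cF)$ has at most countable dimension. If they coincide, Baire's theorem shows that the dimension is finite.
\end{proof}

\begin{corollary}\label{maps}
Let $X$ be divisorially proper and $Z$ any variety. Then every holomorphic map $f\colon X^\an\to Z^\an$ is algebraic. In particular, $X^\an$ has only one algebraic structure, and $\operatorname{Aut}(X^\an)=\operatorname{Aut}(X)$.
\end{corollary}

\begin{proof}
We may assume that the image of $f$ is Zariski dense. Rational functions on $Z$ pull back to meromorphic, hence rational, functions on $X$. So $f$ agrees with a rational map on a dense open subset, and its graph is an algebraic subvariety of $X\times Z$. The projection of the graph to $X$ is an analytic isomorphism, and therefore an isomorphism \cite{Se56}.
\end{proof}

\begin{corollary}
If every meromorphic function on $X^\an$ is rational, then the same holds for the conjugate of $X$ by any automorphism of the field $\CC$.
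\end{corollary}

\begin{proof}
Condition (1) of Theorem \ref{main} is invariant under conjugation.
\end{proof}

\begin{corollary}\label{stein}
If $X^\an$ has a non-constant plurisubharmonic function, then $X$ is not divisorially proper. In particular, let $Y$ be smooth and projective and $D$ a reduced divisor. If $Y\setminus D$ has a non-constant holomorphic function, then $h^0(Y,L(mD))$ is unbounded for some line bundle $L$.
\end{corollary}

\begin{proof}
Suppose that $X$ is divisorially proper, and pull the function back to a resolution $Y\setminus D$. By Theorem \ref{removable} it is bounded above. So it extends to a plurisubharmonic function on $Y$, which is constant.
\end{proof}

\begin{example}
Even for Stein varieties of large dimension, the growth in Corollary \ref{stein} may be only linear. Let $E^\natural$ be the universal vector extension of an elliptic curve $E$, let $L$ be an ample line bundle on $E$, and let $X$ be the total space of the pull-back of $L^{\oplus(n-2)}$ to $E^\natural$. Then $X$ is Stein of dimension $n$. Let $Y$ be the fiber product over $E$ of the two projective completions, and $D=Y\setminus X$. The direct image of $\cO_Y(mD)$ on $E$ is
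$$\bigoplus_{j\leq m}\operatorname{Sym}^j\bigl((L^{-1})^{\oplus(n-2)}\bigr)\otimes F_m ,$$
where $F_m$ is an iterated extension of $m+1$ copies of $\cO_E$. After twisting by a line bundle $M$ on $E$, only the terms with $j\leq\deg M$ have sections. Every line bundle on $Y$ embeds in the pull-back of such an $M$ twisted by a multiple of $D$. So, for each of them, the number of sections of its twist by $mD$ is $O(m)$.
\end{example}

\section{Classification of divisorially proper principal bundles}

Let $Y$ be a smooth projective variety, $G$ a connected affine algebraic group, and $\pi\colon P\to Y$ a principal $G$-bundle. Since $\pi$ is affine, the pull-back of an ample line bundle is ample. By Lemma \ref{basic}, $P$ is divisorially proper if and only if $H^0(P,\pi^*M)$ is finite-dimensional for every line bundle $M$ on $Y$.

\subsection{Reductive case}

Assume that $G$ is reductive. Let $B$ be a Borel subgroup and $p\colon Z=P/B\to Y$ the flag bundle. Each character $\chi\in X(B)$ defines a line bundle $L_\chi$ on $Z$. By linearity, each $\chi\in X(B)\otimes\RR$ defines a numerical class, which we still denote by $L_\chi$.

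\begin{theorem}\label{reductive}
Every meromorphic function on $P^\an$ is rational if and only if there is no non-zero $\chi\in X(B)\otimes\RR$ with $L_\chi$ pseudo-effective.
\end{theorem}

\begin{proof}
By the Peter--Weyl and Borel--Weil theorems,
$$H^0(P,\pi^*M)=\bigoplus_\chi H^0(Z,p^*M\otimes L_\chi)\otimes V_\chi .$$
Here $\chi$ runs over the characters with $p_*L_\chi\neq0$, and each $V_\chi$ is non-zero and finite-dimensional. By Theorem \ref{main}, we must decide when, for each $M$, only finitely many of the bundles $p^*M\otimes L_\chi$ have a non-zero section.

If infinitely many have one, then a limit point of the corresponding $\chi/\|\chi\|$ is non-zero and has pseudo-effective class.

Conversely, let $\chi\neq0$ have pseudo-effective class. Choose characters $\chi_k$ such that $\chi_k-k\chi$ is bounded. There is a line bundle $A_0$ on $Z$ such that $A_0\otimes Q$ has a non-zero section for every big line bundle $Q$ \cite[11.2.13]{La04}. Take an ample bundle of the form $A=p^*M\otimes L_\mu$, so positive that the classes $A-A_0+L_{\chi_k-k\chi}$ are all ample. Then the classes $A-A_0+L_{\chi_k}$ are big. Hence $p^*M\otimes L_{\mu+\chi_k}$ has a non-zero section for every $k$.
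\end{proof}

\subsection{Commutative case}

Assume now that $G$ is commutative. The anti-affine principal $G$-bundles are classified in \cite{SS09}. For a torus, the condition is that $L_\chi$ has no non-zero section for any character $\chi\neq0$. Here this condition has to be replaced by its numerical closure, and the unipotent part disappears.

\begin{theorem}\label{commutative}
Every meromorphic function on $P^\an$ is rational if and only if $G$ is a torus and there is no non-zero $\chi\in X(G)\otimes\RR$ such that $L_\chi$ is pseudo-effective on $Y$.
\end{theorem}

\begin{proof}
For a torus this is Theorem \ref{reductive}. Otherwise $G$ has the additive group $G_a$ as a quotient, and $P$ maps onto a principal $G_a$-bundle $P'$. By Hodge theory, the map $H^1(Y,\RR)\to H^1(Y,\cO_Y)$ is surjective. So $P'$ has holomorphic trivializations whose transition functions are real constants. The imaginary part of the fiber coordinate is then a non-constant pluriharmonic function on $P'$, and hence on $P$. We conclude by Corollary \ref{stein} and Theorem \ref{main}.
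\end{proof}

\subsection{Groups and homogeneous varieties}

\begin{corollary}
A connected algebraic group is divisorially proper if and only if it is an abelian variety.
\end{corollary}

\begin{proof}
A divisorially proper group is quasi-abelian. By \cite{SS09}, it is a principal bundle over an abelian variety, with a connected commutative affine structural group $G$ whose characters give line bundles in $\operatorname{Pic}^0$. These are numerically trivial, hence pseudo-effective. Theorem \ref{commutative} shows that $G$ is trivial.
\end{proof}

\begin{corollary}
Let $H$ be a closed subgroup of a connected affine algebraic group $G$. Every meromorphic function on $(G/H)^\an$ is rational if and only if the induced module $\operatorname{ind}_H^G\chi$ is finite-dimensional for every $\chi\in X(H)$. In that case every holomorphic automorphism of $G/H$ is algebraic.
\end{corollary}

\begin{proof}
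The induced modules are the spaces of sections of the $G$-linearized line bundles on $G/H$, and one of these bundles is ample by Chevalley's theorem. Apply Lemma \ref{basic}, Theorem \ref{main} and Corollary \ref{maps}.
\end{proof}

Finiteness conditions of this kind on induced modules were studied in \cite{BBK96}.

\end{document}
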